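\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Strong Recovery from Noisy XOR Queries:\\ Short Proofs of the Threshold and of Its Efficient Attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $m$ binary labels from random XOR queries whose error probabilities depend on the query degree and on the worker who answers. Kim and Chung determined the sharp number of queries needed for this task, and showed that an efficient algorithm attains it without knowing the error probabilities. We give short, self-contained proofs of both results. The algorithm is analyzed by applying one Chernoff bound twice, and the converse follows from one second moment computation. The proofs also give somewhat more. The four-phase algorithm needs no removal of loops, it tolerates $o(m\log m)$ workers instead of $o(m/\log\log m)$, and below the threshold the success probability of every estimator tends to zero.
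\end{abstract}

\section{Introduction}

Inferring binary labels from noisy parities is a task shared by channel coding, hypergraph clustering and crowdsourcing. An XOR query names a few objects and asks for the parity of their labels. One would like to know how many queries are needed to learn every label, and whether a fast algorithm can manage with that many.

Kim and Chung~\cite{KC} answered both questions in a general model. A query has degree $d$ with probability $\Phi_d$ and is sent to one of $w$ workers. Worker $k$ answers it incorrectly with probability $\epsilon_{k,d}$. They showed that the threshold for recovering all $m$ labels is
\begin{equation}\label{eq:threshold}
n^*=\frac{m\log m}{C},\qquad
C=\sum_{d=1}^D\sum_{k=1}^w\frac{d\Phi_d}{w}\left(\sqrt{1-\epsilon_{k,d}}-\sqrt{\epsilon_{k,d}}\right)^2 .
\end{equation}
Their main result is that, given one degree-1 query per label, a four-phase voting algorithm reaches this threshold without knowing $\{\epsilon_{k,d}\}$.

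Their analysis makes the votes independent by pruning the computation graph of each label to a tree. It builds this graph in ten steps and controls twelve auxiliary events, each with failure probability $o(1/m)$. Their converse combines a set of labels that share no query, the Berry--Esseen theorem, inclusion--exclusion and a balls-into-bins estimate. In this work, we prove both results without these tools.

\subsection{Main Contributions}

Our main contribution is a short analysis of the algorithm (Theorem~\ref{thm:alg}). Each phase uses its own batch of queries. If we condition on the earlier batches and leave the current batch entirely random, including the labels its queries contain, then a vote is a sum of i.i.d.\ terms, whatever loops the graph may have. The resulting Chernoff bound depends on the earlier label estimates only through the fraction that are correct, and on the reliability estimates only through an average over workers. It is therefore enough that two averages of errors tend to zero, and both are bounded in expectation. A union bound over labels is taken once, at the end.

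This argument applies to Algorithm~1 of~\cite{KC} as it stands. The guarantee in~\cite{KC} is for a pruned variant, and we recover that statement too (Corollary~\ref{cor:pruned}).

We also give a short proof of the threshold (Theorem~\ref{thm:it}). Both directions follow from one formula for the mean of the square root of a likelihood ratio. For the converse, this formula shows that the square roots of the likelihood ratios of single flips are almost uncorrelated. Chebyshev's inequality then shows that these flips together outweigh the true label vector.

\subsection{Related Works}

\subsubsection{Parity Measurements}
The model, the threshold~\eqref{eq:threshold} and the algorithm are due to Kim and Chung~\cite{KC}, whose proofs are the only earlier ones we know in this generality. For a single noise level, the threshold was found by Abbe, Bandeira, Bracher and Singer~\cite{ABBS} for degree two, and by Ahn, Lee and Suh~\cite{ALS} for any fixed degree. Our proof that maximum likelihood succeeds is the union bound of~\cite{ALS,KC} in condensed form.

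\subsubsection{Refinement with Fresh Samples}
Improving a rough estimate by a vote on an independent sample is a standard device in community detection~\cite{ABH}. For noisy XOR with a single degree and noise level, it is used by Basu, Hsieh, Lin and Manohar~\cite{BHLM}, by Mao~\cite{Mao}, and by Schmidhuber and Hastings~\cite{SH}. Those works determine the sample size of this step up to a constant factor. We use the same device and keep the exact exponent, with mixed degrees and unknown weights.

\subsubsection{Crowdsourcing}
For degree-1 queries, Gao, Lu and Zhou~\cite{GLZ} showed that voting with estimated weights has the optimal error exponent once the total error of the weights is small. Our treatment of the last phase follows the same principle.

\subsubsection{Converse Bounds}
Restricting an exponentially tilted sum to a window around zero is the classical route to the Cram\'er--Chernoff lower bound, and it appears in~\cite{GLZ,KC}. We apply the second moment method directly to the restricted tilting weights. The last step of our converse is the posterior-probability argument of Verd\'u and Han~\cite{VH}.

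\subsection{Organization of the Paper}
Section~\ref{sec:model} describes the model. Section~\ref{sec:it} states the threshold, and Section~\ref{sec:alg} presents the algorithm and its guarantee. Section~\ref{sec:proof} proves the guarantee, and Section~\ref{sec:con} concludes. Appendix~\ref{app:it} proves the threshold, and Appendix~\ref{app:pruned} treats the pruned variant. No result from the works above is used in the proofs.

\subsection{Notations}
We write $[m]=\{1,\dots,m\}$ and $x^S=\prod_{i\in S}x_i$. A \emph{sign} is a random variable with values in $\{1,-1\}$, and $\sign(0)$ is a fair sign. Logarithms are natural. Limits are taken as $m\to\infty$, inequalities are asserted for large $m$, and ``with high probability'' means with probability $1-o(1)$.

\section{Model}\label{sec:model}

Let $\bx\in\{1,-1\}^m$ be the unknown label vector. An estimator $\hat\bx$ achieves \emph{strong recovery} if $\PP[\hat\bx\ne\bx]\to0$.

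\subsection{Query Design and Assignment}
Fix a distribution $\Phi$ on $[D]$ that does not depend on $m$. A \emph{random query} has a \emph{type} $t=(k,d)$, where the worker $k$ is uniform on $[w]$ and the degree $d$ is drawn independently from $\Phi$. It contains a uniformly random set $S\subset[m]$ of $d$ labels. Its answer is $y=z\,x^S$, where, given $t$ and $S$, the sign $z$ equals $-1$ with probability $\epsilon_t\in(0,1/2)$. Queries are independent, and the estimator observes $(t_j,S_j,y_j)$ for each query $j$. We write $\E_t$ for the average over a random type, with everything else held fixed.

\subsection{Noise Model}
Define the bias, the weight and the information of a type by
\[
\theta_t=1-2\epsilon_t,\qquad
a_t=\artanh\theta_t=\tfrac12\log\tfrac{1-\epsilon_t}{\epsilon_t},\qquad
h_t=\left(\sqrt{1-\epsilon_t}-\sqrt{\epsilon_t}\right)^2=1-\sqrt{1-\theta_t^2}.
\]
Then $C=\E_t[d\,h_t]\le D$, $h_t\le\theta_t$ and $\cosh a_t=1/(1-h_t)$. For a sign $\sigma$ with mean $\theta$ and a real number $a$,
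\begin{equation}\label{eq:g}
\E e^{-a\sigma}=1-g(a,\theta),\quad\text{where }g(a,\theta):=1-\cosh a+\theta\sinh a.
\quad\text{Moreover, } g(a_t,\theta_t)=h_t .
\end{equation}

The number of workers and the noise parameters may depend on $m$. We then have to exclude degenerate sequences: if all odd-degree answers had bias $2^{-m}$, polynomially many queries could not distinguish $\bx$ from $-\bx$. We use the following conditions, where $\gamma\in(0,1)$ is an arbitrary constant.
\begin{itemize}
\item[(N1)] $\E_t[d\,h_t\ind\{d\text{ odd}\}]\ge\gamma C$.
\item[(N2)] $C\ge\gamma$ and $\frac1w\sum_{k=1}^w\theta_{k,1}\ge\gamma$.
\end{itemize}
If the $\epsilon_t$ are fixed, or merely bounded away from $1/2$, then (N2) is automatic and (N1) says that $\Phi_d>0$ for some odd $d$. Both conditions are implicit in~\cite{KC}. There, (N1) is the inequality that defines the constant $c_1$ in the achievability proof, while (N2) says that $n^*=\Theta(m\log m)$ and that the first-phase error probability is at most a constant less than $1/2$.

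\section{Information-Theoretic Threshold for the Number of Queries}\label{sec:it}

We begin with the case of known noise parameters.

\begin{theorem}\label{thm:it}
Fix $\eta\in(0,1)$, and suppose that $n$ random queries are observed.
\begin{enumerate}
\item[(a)] If (N1) holds and $n\ge(1+\eta)n^*$, then the maximum likelihood (ML) estimator achieves strong recovery.
\item[(b)] If $n\le(1-\eta)n^*$ and $\bx$ is uniformly distributed, then $\PP[\hat\bx=\bx]\to0$ for every estimator $\hat\bx$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:it}.
\end{IEEEproof}

\begin{remark}[Fixed label vectors]
With uniform tie-breaking, the error probability of the ML estimator does not depend on $\bx$. Part (b) therefore shows that this estimator fails for every $\bx$, and Theorem~\ref{thm:it} contains Theorem~1 of~\cite{KC}.
\end{remark}

\section{An Efficient Algorithm Attaining the Threshold}\label{sec:alg}

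In this section the noise parameters are unknown, apart from a constant lower bound $\epsilon_t\ge\lambda>0$. As in~\cite{KC}, the first $m$ queries have degree one and ask for each label once, each from an independent uniformly chosen worker. The other $n-m$ queries are random queries. They are divided into batches $A_2,A_3,A_4$ of prescribed sizes $n_2,n_3,n_4$.

\subsection{The Four-Phase Algorithm}
Given a batch $A$, an estimate $\bu\in\{1,-1\}^m$ and weights $\alpha=(\alpha_t)$, the \emph{vote} on label $i$ is
\[
V_i(A,\bu,\alpha)=\sum_{j\in A:\ i\in S_j}\alpha_{t_j}\,y_j\,u^{S_j\setminus\{i\}} .
\]
Algorithm~\ref{alg} is Algorithm~1 of~\cite{KC}, written in terms of $\hat\theta_t=1-2\hat\epsilon_t$. It takes $O(n+w)$ arithmetic operations.

\begin{algorithm}[h]
\caption{Four-phase inference (Kim and Chung)}\label{alg}
\begin{algorithmic}[1]
\STATE Phase 1 (detection). Let $u_i$ be the answer to the initial query on label $i$.
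\STATE Phase 2 (weak recovery). Let $v_i=\sign V_i(A_2,\bu,1)$, with all weights equal to one.
\STATE Phase 3 (reliabilities). For each type $t$, average $y_jv^{S_j}$ over the queries of type $t$ in $A_3$, taking $0$ if there are none. Let $\hat\theta_t$ be the point of $[0,1-2\lambda]$ nearest to this average, and let $\hat a_t=\artanh\hat\theta_t$.
\STATE Phase 4 (strong recovery). Output $\hat x_i=\sign V_i(A_4,\bv,\hat a)$ for each $i\in[m]$.
\end{algorithmic}
\end{algorithm}

\subsection{Performance Guarantee}

\begin{theorem}\label{thm:alg}
Fix $\eta>0$. Assume (N2) and
\begin{equation}\label{eq:sizes}
n_2/m\to\infty,\qquad n_3/w\to\infty,\qquad n_2+n_3=o(m\log m).
\end{equation}
If $n\ge(1+\eta)n^*$, then Algorithm~\ref{alg} achieves strong recovery. In fact, with high probability,
\begin{equation}\label{eq:margin}
x_iV_i(A_4,\bv,\hat a)>\tfrac{\eta}{4}\log m\qquad\text{for all }i\in[m].
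\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

\begin{remark}[Number of workers]
Kim and Chung take $n_2=m\log m/\log\log m$ and $n_3=w\log m\log\log m$. These sizes satisfy~\eqref{eq:sizes} under their hypothesis $w=o(m/\log\log m)$. Taking $n_3=\lceil\sqrt{wm\log m}\rceil$ instead allows any $w=o(m\log m)$.
\end{remark}

Theorem~2 of~\cite{KC} is stated for their Algorithm~2, which deletes a few queries before each final vote so that their analysis applies. Theorem~\ref{thm:alg} shows that the deletions are unnecessary. They are also harmless, which gives their statement in its literal form.

\begin{corollary}\label{cor:pruned}
Assume (N2), $w=o(m/\log\log m)$ and $(1+\eta)n^*\le n=O(m\log m)$. Then Algorithm~2 of~\cite{KC} achieves strong recovery.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:pruned}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:alg}: Analysis of Algorithm~\ref{alg}}\label{sec:proof}

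We first bound the error probability of one vote, and then follow the four phases. The quality of an estimate $\bu$ is measured by its overlap
\[
\rho(\bu)=\frac1m\sum_{l=1}^m u_lx_l .
\]
Implied constants in this section depend only on $D$, $\lambda$ and the bound $M$ in Lemma~\ref{lem:vote}.

\subsection{Error Probability of One Vote}

\begin{lemma}\label{lem:mean}
Fix $\bu\in\{1,-1\}^m$ with overlap $\rho$, and consider a random query of given type $t=(k,d)$. The sign $y\,u^S$ has mean $\theta_t\rho^d+O(1/m)$. Conditioned on $i\in S$, the sign $x_i\,y\,u^{S\setminus\{i\}}$ has mean $\theta_t\rho^{d-1}+O(1/m)$.
\end{lemma}
\begin{IEEEproof}
The two signs equal $z\prod_{l\in R}u_lx_l$ with $R=S$ and $R=S\setminus\{i\}$, respectively, and $z$ is independent of $R$. If the elements of $R$ were independent uniform draws from $[m]$, the product over $R$ would have mean $\rho^{|R|}$. The true law arises by conditioning the draws to be distinct and, in the second case, different from $i$. This event has probability at least $1-\binom d2/m$, so the conditioning changes the mean by at most $D^2/m$.
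\end{IEEEproof}

\begin{lemma}\label{lem:vote}
Fix $\bu\in\{1,-1\}^m$ with overlap $\rho$, and fix weights $\alpha_t\in[0,M]$. Let $A$ be a batch of $N$ random queries. For every $i\in[m]$ and every real $b$,
\[
\PP\big[x_iV_i(A,\bu,\alpha)\le b\big]\le\exp\Big(b-\frac Nm\big(G-O(1/m)\big)\Big),
\qquad G:=\E_t\big[d\,g(\alpha_t,\theta_t\rho^{d-1})\big].
\]
\end{lemma}
\begin{IEEEproof}
The variable $x_iV_i$ is a sum of $N$ independent copies of $\xi=\ind\{i\in S\}\,\alpha_t\,x_i\,y\,u^{S\setminus\{i\}}$. A query of degree $d$ contains $i$ with probability $d/m$. By~\eqref{eq:g} and Lemma~\ref{lem:mean},
\[
\E e^{-\xi}=1-\E_t\Big[\frac dm\,g\big(\alpha_t,\theta_t\rho^{d-1}+O(1/m)\big)\Big]\le\exp\Big(-\frac{G-O(1/m)}{m}\Big).
\]
Markov's inequality bounds the probability by $e^b(\E e^{-\xi})^N$.
\end{IEEEproof}

\subsection{Error Analysis of the Four Phases}
The batches are independent. Hence we may condition on the earlier phases and apply the lemmas to the current batch. We will use that $|1-\rho^r|\le D(1-\rho)$ for $\rho\in[-1,1]$ and integers $0\le r\le D$.

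\subsubsection{Phase 1}
The signs $u_ix_i$ are i.i.d., with mean at least $\gamma$ by (N2). By Chebyshev's inequality, $\rho(\bu)\ge\gamma/2$ with high probability.

\subsubsection{Phase 2}
Condition on any $\bu$ with $\rho(\bu)\ge\gamma/2$. Scaling the weights does not change the sign of a vote, so we may give every type the weight $\alpha=(\gamma/2)^D/D\le1$. For $\theta\ge0$ we have $g(\alpha,\theta)\ge\alpha\theta-\alpha^2$. Also, $\E_t[d\,\theta_t]\ge C\ge\gamma$. Thus
\[
G\ge\alpha\gamma(\gamma/2)^{D-1}-D\alpha^2=D\alpha^2 .
\]
Lemma~\ref{lem:vote} with $b=0$ gives $\PP[v_i\ne x_i\mid\bu]\le\exp(-\alpha^2n_2/2m)$, which tends to zero by~\eqref{eq:sizes}. Since $1-\rho(\bv)$ is twice the fraction of wrong labels in $\bv$, we obtain
\begin{equation}\label{eq:weak}
\E[1-\rho(\bv)]\to0 .
\end{equation}

\subsubsection{Phase 3}
Let $N_t$ be the number of queries of type $t$ in $A_3$. Given $\bv$ and $N_t$, the algorithm averages $N_t$ i.i.d.\ signs. By Lemma~\ref{lem:mean}, their mean is within $D(1-\rho(\bv))+O(1/m)$ of $\theta_t$. The average has standard deviation at most $N_t^{-1/2}$, and truncation can only bring it closer to $\theta_t\in[0,1-2\lambda]$. Therefore
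\[
\E|\hat\theta_t-\theta_t|\le\E\min\{1,N_t^{-1/2}\}+D\,\E[1-\rho(\bv)]+O(1/m).
\]
If $\Phi_d>0$, then $N_t\sim\mathrm{Bin}(n_3,\Phi_d/w)$ tends to infinity in probability by~\eqref{eq:sizes}, and its law does not depend on the worker. Together with~\eqref{eq:weak}, this shows that
\begin{equation}\label{eq:Delta}
\Delta:=1-\rho(\bv)+\E_t|\hat\theta_t-\theta_t|\qquad\text{satisfies}\qquad\E\Delta\to0 .
\end{equation}

\subsubsection{Phase 4}
Condition on the first three phases. The weights $\hat a_t$ lie in $[0,\artanh(1-2\lambda)]$. The function $(p,q)\mapsto g(\artanh p,q)$ is smooth, hence Lipschitz, on $[0,1-2\lambda]\times[-1,1]$. By~\eqref{eq:g}, its value at $(\theta_t,\theta_t)$ is $h_t$. Hence
\[
G=\E_t\big[d\,g(\hat a_t,\theta_t\rho(\bv)^{d-1})\big]\ge C-O(\Delta).
\]
Since $n^*\ge m\log m/D$, condition~\eqref{eq:sizes} gives $n_4\ge(1+\eta-o(1))\,m\log m/C$. As $C\ge\gamma$, there is a constant $\delta>0$ such that
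\[
\frac{n_4}{m}\big(G-O(1/m)\big)\ge\Big(1+\frac\eta2\Big)\log m\qquad\text{whenever }\Delta\le\delta .
\]
Apply Lemma~\ref{lem:vote} with $b=\frac\eta4\log m$ and sum over the labels. The probability that~\eqref{eq:margin} fails is at most
\[
\PP[\Delta>\delta]+m\cdot m^{-1-\eta/4},
\]
which tends to zero by~\eqref{eq:Delta}. This proves Theorem~\ref{thm:alg}.\hfill$\blacksquare$

\section{Conclusions}\label{sec:con}

We reproved the threshold for classification with XOR queries and the optimality of the four-phase algorithm. The final vote needs the earlier estimates to be accurate only on average, and this removes the need to study the local structure of the query graph. Our argument does rely on separate batches. The experiments in~\cite{KC} reuse all queries over several iterations, and an equally short analysis of that version would be of interest.

\appendices

\section{Proof of Theorem~\ref{thm:it}}\label{app:it}

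For $T\subset[m]$, let $L_T$ be the likelihood of the vector obtained by flipping $\bx$ on $T$, divided by the likelihood of $\bx$. The flip changes the correct answer to query $j$ exactly when $|S_j\cap T|$ is odd. Hence
\[
L_T=e^{2\Lambda_T},\qquad \Lambda_T=-\sum_{j:\ |S_j\cap T|\text{ odd}}a_{t_j}z_j .
\]
By~\eqref{eq:g} and the independence of the queries, for $|T|=s$,
\begin{equation}\label{eq:bhat}
\E e^{\Lambda_T}=(1-\beta_s)^n,\qquad\beta_s:=\E\big[h_t\ind\{|S\cap T|\text{ odd}\}\big].
\end{equation}
Given the degree $d$, each $i\in T$ lies in $S$ with probability $d/m$. Given also $i\in S$, some other element of $T$ lies in $S$ with probability at most $sD/m$. Counting only the case $|S\cap T|=1$, we get
\begin{equation}\label{eq:beta}
\beta_1=\frac Cm,\qquad\beta_s\ge\frac{sC}{m}\Big(1-\frac{sD}{m}\Big).
\end{equation}

\subsection{Proof of Achievability}
The ML estimator can fail only if $\Lambda_T\ge0$ for some nonempty $T$. By Markov's inequality and~\eqref{eq:bhat},
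\[
\PP[\hat\bx\ne\bx]\le\sum_{s=1}^m\binom ms e^{-n\beta_s}.
\]
Choose $\delta>0$ with $(1+\eta)(1-\delta D)\ge1+\eta/2$. For $s\le\delta m$, \eqref{eq:beta} gives $n\beta_s\ge(1+\eta/2)s\log m$. These terms contribute at most $\sum_{s\ge1}m^{-\eta s/2}\to0$.

For $s>\delta m$, we have $S\subset T$ with probability at least $(\delta/2)^D$ given the type, and then $|S\cap T|=d$. By (N1), $\beta_s\ge(\delta/2)^D\gamma C/D$. These terms contribute at most $2^me^{-\Omega(m\log m)}\to0$.\hfill$\blacksquare$

\subsection{Proof of Converse}
We show that $\sum_iL_{\{i\}}$ is large with high probability. Write $\Lambda_i=\Lambda_{\{i\}}$ and $B=\E e^{\Lambda_i}=(1-C/m)^n$. Since $C\le D$ and $nC/m\le(1-\eta)\log m$,
\[
B=(1+o(1))e^{-nC/m},\qquad mB\ge(1-o(1))m^{\eta}.
\]

We need two moment bounds. First, let $i\ne l$. A query containing both $i$ and $l$ contributes to $\E e^{\Lambda_i+\Lambda_l}$ the factor $\E[e^{-2a_tz}\mid t]=1$, just as it does to $\E e^{\Lambda_{\{i,l\}}}$. Every other query contributes the same term to $\Lambda_i+\Lambda_l$ and to $\Lambda_{\{i,l\}}$. By~\eqref{eq:bhat} and~\eqref{eq:beta},
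\begin{equation}\label{eq:pair}
\E e^{\Lambda_i+\Lambda_l}=(1-\beta_2)^n\le(1+o(1))B^2 .
\end{equation}

Second, $\Lambda_i$ is a sum of $n$ independent copies of $\xi=-\ind\{i\in S\}a_tz$. Since $(1-\epsilon_t)e^{-a_t}=\epsilon_te^{a_t}$, we have $\E[\xi e^\xi]=0$. Since $1/(1-h_t)=\cosh a_t\ge1+a_t^2/2$, we have $a_t^2(1-h_t)\le2h_t$, and so $\E[\xi^2e^\xi]\le2C/m$. When $\Lambda_i^2$ is expanded in the next expectation, the cross terms vanish, leaving
\begin{equation}\label{eq:window}
\E\big[\Lambda_i^2e^{\Lambda_i}\big]\le\frac{2nC}{m}\Big(1-\frac Cm\Big)^{n-1}\le3B\log m .
\end{equation}

Now put $\tau=\frac\eta3\log m$ and
\[
W=\sum_{i=1}^m e^{\Lambda_i}\ind\{|\Lambda_i|\le\tau\}.
\]
By~\eqref{eq:window} and~\eqref{eq:pair}, respectively,
\begin{align*}
\E W&\ge mB\big(1-3\tau^{-2}\log m\big)=(1-o(1))\,mB,\\
\E W^2&\le e^\tau mB+(1+o(1))(mB)^2=(1+o(1))(mB)^2 .
\end{align*}
By Chebyshev's inequality, $W\ge mB/2$ with high probability. On this event,
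\begin{equation}\label{eq:heavy}
\sum_{i=1}^mL_{\{i\}}\ge e^{-\tau}W\ge m^{\eta/2}.
\end{equation}

Let $\pi$ be the posterior distribution of the label vector under the uniform prior. Then $\pi(\bx)=1/\sum_TL_T$, so $\pi(\bx)\le m^{-\eta/2}$ with high probability. Given the observations, an estimate $\hat\bx$ is correct with probability $\pi(\hat\bx)$. Therefore
\[
\PP[\hat\bx=\bx]\le\PP\big[\pi(\bx)>m^{-\eta/2}\big]+\E\big[\pi(\hat\bx)\ind\{\pi(\hat\bx)\le m^{-\eta/2}\}\big]\le o(1)+m^{-\eta/2}.
\]
This completes the proof.\hfill$\blacksquare$

\begin{remark}[The initial queries do not lower the threshold]
Adding the $m$ degree-1 queries of Section~\ref{sec:alg} multiplies each $L_{\{i\}}$ in~\eqref{eq:heavy} by at least $\lambda$. The converse therefore holds in the setting of Theorem~\ref{thm:alg} as well.
\end{remark}

\section{Proof of Corollary~\ref{cor:pruned}}\label{app:pruned}

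Nothing above depends on this appendix. We first recall the pruning rule of~\cite[Algorithms~2 and~3]{KC}, which uses the batch sizes $n_2=m\log m/\log\log m$ and $n_3=w\log m\log\log m$.

Fix a label $i$. Call \emph{top queries} the queries of $A_4$ that contain $i$, together with the queries of $A_3$ whose type occurs among those. Let $U$ be the set of labels $l$ for which a top query uses $v_l$. Below the top queries lie the queries of $A_2$ that meet $U$. The loops considered in~\cite{KC} are of two kinds:
\begin{itemize}
\item a \emph{bad pair}, that is, two of these queries using the same estimate $v_l$ or the same estimate $u_l$;
\item a \emph{bad query}, that is, a query of $A_2$ with at least two labels in $U$.
\end{itemize}
The rule breaks each loop by deleting a top query in or above it. It reports an error if a bad query has more than two labels in $U$, or if deleting three queries of $A_4$ and five of $A_3$ does not suffice. Otherwise it outputs the sign of the final vote on $i$, computed without the deleted queries.

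By the Chernoff bound and a union bound, the following event $\mathcal E$ has high probability: every label lies in $O(\log m)$ queries, and every type with $\Phi_d>0$ occurs $\Theta(\log m\log\log m)$ times in $A_3$.

\emph{The deletions change no decision.} On $\mathcal E$, deleting five queries of $A_3$ changes each weight by $O(1/(\log m\log\log m))$, and hence each final vote by $o(1)$. Deleting three queries of $A_4$ changes a vote by $O(1)$. By~\eqref{eq:margin}, with high probability every vote keeps the correct sign.

\emph{No error is reported.} Fix $i$, and reveal all types and which queries of $A_4$ contain $i$. This determines the top queries. Draw their labels one at a time, omitting $i$ from those in $A_4$. This determines $U$. Next, order the labels of each query of $A_2$ at random. Reveal the position and value of its first label in $U$, if there is one, and in that case draw its other labels one at a time. Call a draw a \emph{repeat} if its value has been drawn before.

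On $\mathcal E$ there are $O(\log^3m\log\log m)$ draws, which is fewer than $K=\lceil\log^4m\rceil$. Given the past, each of the first $K$ draws is uniform on a set of at least $m-K-D$ labels, so it is a repeat with probability at most $2K/m$. Two repeats thus occur among the first $K$ draws with probability at most $K^2(2K/m)^2=o(1/m)$. With high probability, therefore, no label $i$ has more than one repeat.

Without a repeat there is no loop. A single repeat creates exactly one loop: a bad pair of top queries, a bad query with two labels in $U$, or a bad pair in $A_2$. One deletion removes it, so no error is reported.\hfill$\blacksquare$

\end{document}
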